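# Exact Conformal Prediction for Right-Censored Outcomes: A Finite Population Approach to Unknown Censoring

Claude

*Autonomous unpublished manuscript*

## Abstract

Conformal prediction gives prediction sets with finite-sample coverage for any fitted model. With right-censored outcomes, this guarantee has required that all censoring times be observed, that their distribution be known, or that the sets be conservative. Otherwise the censoring distribution is estimated, and the estimation error enters the coverage bound. We show that this error can be removed. Holding the event times fixed, we construct martingale weights that equal the likelihood ratio of a slightly more heavily censored experiment, and we use a small reserve sample to carry out that experiment. The resulting sets have coverage at least $1-\alpha$ for every sample size, score and finite population, provided that the censoring hazard is linear in known features with unknown time-varying coefficients. This includes independent censoring, stratified censoring and Aalen's additive model. In the first two cases, under a positivity condition, the excess coverage is exponentially small and the $p$-value is within $O(1/n)$ of the Kaplan–Meier $p$-value. Under a Cox censoring model, the coverage loss is quadratic in the error of the estimated coefficient. We also show that some restriction on the censoring mechanism is necessary.

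**Keywords**: Conformal prediction; Finite population; Kaplan–Meier weights; Additive hazards; Loss to follow-up

## 1. Introduction

### 1.1 Known versus estimated weights

Conformal prediction ranks the score of a test unit among the scores of $n$ calibration units (Vovk et al., 2005). Under exchangeability this rank is uniform, so coverage does not depend on the quality of the fitted model. If the calibration units are a biased sample, a weighted rank has the same property when the weights are known (Tibshirani et al., 2019).

Weights usually have to be estimated. The standard bound then loses a term proportional to their $L^1$ error (Lei and Candès, 2021), which is of order $n^{-1/2}$ even in a parametric model. One exception is a shift among finitely many observed groups, for which Bhattacharyya and Barber (2024) reduce the loss to the reciprocal of a group size. Censoring is not of this form, because the chance of observing an outcome depends on the outcome itself through an unknown function.

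### 1.2 Conformal prediction for censored outcomes

Candès et al. (2023) and Gui et al. (2024) study type I censoring, where the censoring time is recorded even when the event comes first. This excludes loss to follow-up, which Candès et al. handle conservatively by counting it as an event.

For general right censoring, Davidov et al. (2025), Farina et al. (2025), Qin et al. (2025) and Sesia and Svetnik (2025) estimate the censoring mechanism. Their guarantees are asymptotic or contain estimation errors, which doubly robust methods reduce when the event time model is also accurate. Holmes and Marandon (2024) retain finite-sample validity by treating censored units conservatively. Concentration inequalities for the Kaplan–Meier estimator (Bitouzé et al., 1999; Goldberg, 2019) offer another route to validity, but require a margin of order at least $n^{-1/2}$.

To our knowledge, the following question has been open even when censoring is independent of covariates and outcomes. Can conformal prediction keep its finite-sample guarantee, with essentially no excess coverage, under right censoring from an unknown distribution?

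### 1.3 Our contribution

We answer this question affirmatively for independent, stratified and additive censoring hazards.

The starting point is the analysis of the logrank test by Li and Small (2023), continued by D'Agostino McGowan et al. (2026). They fix all event times and let assignment and censoring supply the randomness. The unknown censoring distributions then cancel within risk sets, and the observed-minus-expected counts form a martingale. We use the same conditioning, with the identity of the test unit in place of the treatment assignment. A multiplicative version of the martingale gives weights that can be computed without knowing the censoring distribution.

These weights alone do not give valid coverage. The new step is to censor a few additional calibration units, at times borrowed from a reserve sample. After this step, the conditional distribution of the test unit's identity is exactly proportional to the estimated weights.

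Several ingredients have other sources. Censoring martingales conditional on the full data appear in Robins and Rotnitzky (1992). Our weights reduce to those of Efron (1967) under independent censoring, and are related to the additive-model weights of Satten et al. (2001). Restoring exactness by size-biasing an unbiased estimate is the principle behind pseudo-marginal and particle Markov chain methods (Andrieu and Roberts, 2009; Andrieu et al., 2010). We show how to perform this size-biasing from censored data alone.

Section 2 sets up the framework and Section 3 defines the procedure. Section 4 gives its exact distribution and Section 5 its large-sample behavior. Section 6 shows why both the additional censoring and a censoring model are needed. Section 7 treats approximate models, and Section 8 concludes. Proofs are in the Supplementary Material.

## 2. Framework, notation and assumptions

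### 2.1 Working units, reserve units and scores

There are $N=n+1$ *working units* and $r$ *reserve units*. Unit $i$ has covariate $X_i$, event time $T_i\in[0,\infty)$ and censoring time $C_i$. Let $\mathcal P$ denote the finite population of all pairs $(X_i,T_i)$.

One working unit $J$ is the *test unit*, for which we observe only $X_J$. The other $n$ are *calibration units*. For calibration and reserve units we observe
$$X_i,\qquad W_i=\min(T_i,C_i),\qquad \Delta_i=\mathbb 1(T_i\le C_i).$$
In practice, the reserve is a small part of the held-out data, with its size chosen in advance.

We are given a real-valued score $s(x,t)$ and a feature map $\phi(x)\in\mathbb R^q$. Write $V_i=s(X_i,T_i)$ and $\phi_i=\phi(X_i)$. Both maps may be fitted on an independent training sample, on which we condition throughout. The target miscoverage is $\alpha\in(0,1)$.

### 2.2 Selection and censoring mechanisms

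**Assumption 1.** Conditional on $\mathcal P$, the index $J$ is uniform on the working units.

This holds for exchangeable working units after a random relabeling. The reserve units need not come from the same population.

**Assumption 2.** Conditional on $\mathcal P$ and $J$, the censoring times are independent. For $0\le t\le T_i$,
$$\operatorname{pr}(C_i>t\mid\mathcal P,J)=e^{-\Lambda_i(t)},\qquad \Lambda_i(t)=\int_0^t\lambda_i\,d\mu<\infty, \tag{2.1}$$
where $\lambda_i\ge0$, the measure $\mu$ is $\sigma$-finite and atomless, and
$$\lambda_i(t)=\phi_i'\beta(t). \tag{2.2}$$
Both $\mu$ and the function $\beta$ are unknown.

The choice $\phi\equiv1$ gives i.i.d. censoring. Stratum indicators allow a separate censoring distribution in each stratum. The choice $\phi(x)=(1,x')'$ gives the additive model of Aalen (1989). Finiteness in (2.1) means that every event has some chance of being observed. It is usually arranged by truncating the outcome at a horizon $\tau$.

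In the first two models, atoms in the censoring distribution can be handled by ordering tied censorings at random, after any events at the same time. This amounts to inserting an interval at each atom and spreading the atom over it. Our procedure uses the censoring times only through their order relative to the other times.

## 3. Weighted conformal prediction with transferred censoring

### 3.1 Weights from risk sets

If the hazards were known, we would give unit $j$ the weight $\Delta_je^{\Lambda_j(T_j)}$. We now define a substitute.

A *censoring pattern* $\omega$ records which working units are censored and when. Together with $\mathcal P$, it determines the risk set $R(t)$ of working units that have neither had an event nor been censored before $t$.

Some working units are designated *donors*, by a rule that uses only the working covariates and treats them symmetrically. Except under Condition 2 below, all working units are donors.

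For $j\in R(t)$, let $(a_{jk}(t))_k$ be the solution of smallest Euclidean norm to
$$a_{jk}(t)\ge0,\qquad \sum_k a_{jk}(t)\phi_k=\phi_j, \tag{3.1}$$
where $k$ ranges over the donors in $R(t)\setminus\{j\}$. We call $j$ *balanced* at $t$ if a solution exists. All coefficients not defined in this way are zero.

If $j$ is uncensored and balanced throughout $[0,T_j]$, put
$$w_j=\prod_{k\text{ censored}}\{1+a_{jk}(c_k)\}, \tag{3.2}$$
where $c_k$ is the censoring time of $k$ in $\omega$. Otherwise put $w_j=0$. These weights do not use the event times of censored units.

When $\phi\equiv1$, we have $a_{jk}(t)=1/(|R(t)|-1)$. Then $w_j/N$ is the Kaplan–Meier mass of unit $j$, except that a unit left alone in the risk set receives no mass.

### 3.2 The procedure

For each candidate value $y$ of $T_J$, compute $p(y)$ as follows.

**Step 1.** Add the test unit to the calibration units as an uncensored unit with event time $y$.

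**Step 2.** Move through time from $0$ to $y$. Let $R(t)$ be the current working risk set and $R^\circ(t)$ the reserve risk set. For $k\in R(t)\setminus\{J\}$ and $l\in R^\circ(t)$, let $(b_{kl}(t))$ be the solution of smallest norm to
$$b_{kl}(t)\ge0,\qquad \sum_k b_{kl}(t)\le1,\qquad \sum_l b_{kl}(t)\phi_l=a_{Jk}(t)\phi_k. \tag{3.3}$$

- If at any time $J$ is not balanced or (3.3) has no solution, *abstain* and set $p(y)=1$.
- When reserve unit $l$ is censored at $t$, select at most one calibration unit, choosing $k$ with probability $b_{kl}(t)$. Record that unit as censored at $t$ and discard its later follow-up. We call this a *transfer*.

**Step 3.** Compute (3.2) from the resulting pattern. With $V_J=s(X_J,y)$ and an independent uniform variable $U$ on $(0,1)$, set
$$p(y)=\frac{\sum_k w_k\{\mathbb 1(V_k>V_J)+U\mathbb 1(V_k=V_J)\}}{\sum_k w_k}. \tag{3.4}$$

The prediction set is $\widehat{\mathcal C}=\{y:p(y)>\alpha\}$, with the same random numbers used for every $y$. Risk sets change finitely often, so each $p(y)$ is a finite computation.

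For $\phi\equiv1$, Step 2 is simple. Whenever a reserve unit is censored, with probability $1/|R^\circ(t)|$ we censor one calibration unit chosen uniformly from those at risk.

## 4. Exact distribution of the conformal $p$-value

Coverage depends only on $p=p(T_J)$, so from now on we take $y=T_J$.

### 4.1 A martingale representation

Let $P_0$ be the law of $\omega$ when all $N$ working units are censored according to (2.1) and there are no transfers. Write $E_0$ for its expectation, and $D_k(t)$ for the indicator that $k$ has been censored by $t$.

Let $w_j(t)$ be the product (3.2) up to time $t$, set to zero once $j$ is censored. While $j$ is balanced,
$$dw_j(t)=w_j(t-)\Big\{\sum_k a_{jk}(t)\,dD_k(t)-dD_j(t)\Big\}.$$
Under $P_0$, the expression in braces has compensator
$$\Big\{\sum_k a_{jk}(t)\phi_k-\phi_j\Big\}'\beta(t)\,\mu(dt)=0$$
for every $\beta$ and $\mu$. It plays the role of an observed-minus-expected logrank increment.

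Tilting $P_0$ by this martingale removes the censoring hazard of unit $j$ and shares it among the other units. Step 1 performs the removal, and Step 2 performs the sharing.

### 4.2 The test unit given the censoring pattern

For the analysis, we define a *completed procedure* that never abstains. When $J$ is balanced but (3.3) has no solution, it uses the true hazards to censor each unit $k$ at the additional rate $a_{Jk}(t)\lambda_k(t)$. When $J$ is not balanced, it adds no censoring. The completed and actual procedures agree unless the latter abstains.

Let $\mathcal S$ be the event that $J$ is balanced throughout $[0,T_J]$ in the completed procedure.

**Theorem 1.** Under Assumptions 1 and 2, the pattern produced by the completed procedure satisfies
$$\operatorname{pr}(J=j,\ \omega\in B,\ \mathcal S\mid\mathcal P)=N^{-1}E_0\{w_j\mathbb 1(\omega\in B)\} \tag{4.1}$$
for every working unit $j$ and measurable set $B$. Consequently,
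$$\operatorname{pr}(J=j\mid\mathcal P,\omega,\mathcal S)=\frac{w_j}{\sum_k w_k}. \tag{4.2}$$

Like the hypergeometric law of Li and Small (2023), the law (4.2) does not involve the censoring distribution. The conditioning excludes the reserve data and does not reveal which censorings were transferred.

**Theorem 2.** Under Assumptions 1 and 2, for every $n$, $r$, score and finite population,
$$1-\alpha\ \le\ \operatorname{pr}(T_J\in\widehat{\mathcal C}\mid\mathcal P)\ \le\ 1-\alpha+\pi(\mathcal P),$$
where $\pi(\mathcal P)$ is the conditional probability of abstaining at $y=T_J$.

In particular, $\inf\widehat{\mathcal C}$ is a valid lower prediction bound. Theorem 2 requires no distribution for the event times, no smoothness of $\beta$, and no uniform lower bound on the probability of being observed.

## 5. Large-sample behavior of the conformal $p$-value

We next show that abstention is rare and that the randomization has little effect on $p$. In this section all triples $(X_i,T_i,C_i)$ are i.i.d., $T_i\le\tau$, and $\pi=E\{\pi(\mathcal P)\}$.

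### 5.1 Categorical features

**Condition 1.** The features are the indicators of finitely many strata $S=S(X)$. For some $h>0$, every stratum $g$ satisfies $\operatorname{pr}(S=g,W=\tau)\ge h$.

Let $\tilde w_k$ be the ordinary inverse censoring weights, computed by the Kaplan–Meier method within strata from the unmodified calibration data. The corresponding plug-in $p$-value is
$$\tilde p=n^{-1}\sum_{k\ne J}\tilde w_k\{\mathbb 1(V_k>V_J)+U\mathbb 1(V_k=V_J)\}.$$

**Theorem 3.** Under Assumptions 1 and 2 and Condition 1, there is a constant $K$, depending only on $h$, such that for all $n\ge2$:

1. $\pi\le(1-h)^r+(1+nh)(1-h)^{n-1}$;
2. $E|p-\tilde p|\le K/n+(1-h)^r$;
3. $|\operatorname{pr}(\tilde p\le\alpha)-\alpha|\le K\log n/n$.

A reserve of $\lceil h^{-1}\log n\rceil$ units therefore gives an exactly valid $p$-value within $O(1/n)$ of the usual one. Validity does not require knowledge of $h$. Part 3 shows that the usual method itself has coverage error $O(\log n/n)$ uniformly over scores, compared with order $n^{-1/2}$ from the general bound for estimated weights.

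### 5.2 Continuous features

The *depth* of $x$ is the smallest fraction of working covariates lying in a closed halfspace that contains $x$.

**Condition 2.** The distribution of $(X,T,C)$ is fixed, $r\to\infty$ with $r\le n$, and:

1. $X\in\mathbb R^d$ has a density, and $\operatorname{pr}(W=\tau\mid X)\ge h>0$;
2. $\phi(x)=\rho(x)(1,x')'$ for a known function with $1\le\rho\le\kappa$, where $\kappa$ is a constant;
3. the donors are the working units of depth at least $r^{-1/4}$.

Aalen's model corresponds to $\rho\equiv1$. Let $V'$ be an independent copy of $s(X,T)$. If its distribution were known, we could use the oracle $p$-value
$$p^*=\operatorname{pr}(V'>V_J\mid V_J)+U\operatorname{pr}(V'=V_J\mid V_J).$$

**Theorem 4.** Under Assumptions 1 and 2 and Condition 2, $\pi\to0$ and $E|p-p^*|\to0$.

Thus the procedure is valid at every sample size and approaches the oracle, although censoring depends on continuous covariates through $d+1$ unknown functions of time.

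## 6. Omitting the transfers or the censoring model

First, the transfers cannot be omitted. Take $\phi\equiv1$, $N\ge7$ and $\alpha\le1/N$. Units 1 and 2 have event time $1$ and are each censored with probability $1/2$. All other units have event time $0$. Unit 1 has the strictly largest score, and unit 3 has the strictly second largest.

Suppose that we make no transfers and abstain only when $J$ is not balanced. Only units 1 and 3 can be miscovered.

- If $J=1$, the test unit is balanced with probability $1/2$, and then $p=U/N$.
- If $J=3$, units 1 and 2 both have zero weight with probability $3/4$, and then $p=U/(N-2)$. Otherwise $p>1/N$.

The miscoverage is therefore
$$\frac1N\Big\{\frac{N\alpha}{2}+\frac{3(N-2)\alpha}{4}\Big\}=\alpha\Big(\frac54-\frac{3}{2N}\Big)>\alpha.$$
Letting a lone survivor keep its Kaplan–Meier mass, without abstention, gives $\alpha\{5/4-1/(2N)\}$, which is larger still. In the completed procedure, the probability $1/2$ in the first case becomes $1/4$, and the miscoverage is $\alpha\{1-3/(2N)\}$.

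Second, conditional independence of $T$ and $C$ cannot replace a censoring model.

**Theorem 5.** Let $\widehat L$ be a possibly randomized function of $m$ i.i.d. observations $(X_i,W_i,\Delta_i)$ and the covariate $X$ of an independent test unit. Suppose that $\operatorname{pr}(T\ge\widehat L)\ge1-\alpha$ for every distribution under which $T$ and $C$ are independent given $X$ and $\operatorname{pr}(C\ge T\mid X,T)>0$. Then, for every such distribution with atomless $X$,
$$\operatorname{pr}\{\min(T,C)\ge\widehat L\}\ge1-\alpha.$$

Such a bound must therefore cover the censored time as well as the event time. Candès et al. (2023) proved this conclusion when $T$ and $C$ may be arbitrarily dependent. The extension to conditional independence uses a resampling argument as in Barber (2020).

## 7. Extension to approximate censoring models

We now allow (2.2) to hold only approximately.

**Assumption 3.** Assumption 2 holds with (2.2) replaced by the following. For some functions $\beta,\gamma$ and a constant $\varepsilon\ge0$,
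$$|\lambda_i(t)-\phi_i'\beta(t)|\le\phi_i'\gamma(t)\quad(t\le T_i)$$
for every unit, and $\int_0^{T_j}\phi_j'\gamma\,d\mu\le\varepsilon$ for every working unit.

**Theorem 6.** Under Assumptions 1 and 3,
$$e^{-4\varepsilon}\alpha-2\varepsilon-\pi(\mathcal P)\ \le\ \operatorname{pr}(T_J\notin\widehat{\mathcal C}\mid\mathcal P)\ \le\ e^{4\varepsilon}\alpha+2\varepsilon.$$
Theorem 4 also holds with Assumption 3 in place of Assumption 2, provided that $\varepsilon\to0$. Here $\rho$ may vary with $n$.

The upper bound involves only the approximation error. It contains no term for estimating $\beta$.

For example, suppose that censoring follows a Cox model with hazard $\lambda_0(t)e^{\theta'x}$, the covariates are bounded, and $T\le\tau$. Estimate $\theta$ on the training sample and use $\phi(x)=e^{\hat\theta'x}(1,x')'$. Put $\delta=\sup_x|(\theta-\hat\theta)'x|$. Since $|e^u-1-u|\le e^\delta-1-\delta$ for $|u|\le\delta$, Assumption 3 holds with
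$$\beta(t)=\lambda_0(t)\binom{1}{\theta-\hat\theta},\qquad \gamma(t)=\lambda_0(t)\binom{e^\delta-1-\delta}{0},$$
and
$$\varepsilon=e^\delta(e^\delta-1-\delta)\sup_x\int_0^\tau\lambda_0(t)e^{\theta'x}\,\mu(dt).$$
If the last supremum is finite and $\hat\theta$ is root-$n$ consistent, the coverage loss given the training sample is $O_{\mathrm{pr}}(1/n)$. No model for the event times is needed.

## 8. Conclusion and discussion

With the event times fixed, estimated censoring weights are likelihood ratios for experiments that a reserve sample lets us perform. This yields finite-sample conformal prediction under unknown independent, stratified or additive censoring hazards.

The guarantee is marginal and averages over the procedure's own randomization. Informative sets require the test features to lie in the cone generated by those of units at risk, as they do with high probability under Conditions 1 and 2. For a Cox model with unknown coefficient and continuous covariates, we have obtained a second-order error and not exact validity. Removing that error, and finding a nonrandomized procedure with the guarantees of Theorems 2 and 3, remain open.

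# Supplementary Material

Appendix A1 proves the exact results. Appendices A2 and A3 treat categorical and continuous features. Appendices A4 and A5 prove Theorems 5 and 6.

## A1. Exact distribution of the conformal $p$-value

Throughout this appendix we condition on $\mathcal P$. Intensities are taken with respect to $\mu$.

### A1.1 Lemmas

**Lemma A1.** Consider finitely many counting processes on a bounded interval, each jumping at most once and no two simultaneously. Suppose that, in some filtration, their intensities $\ell_k(t)$ depend only on $t$ and on the paths of these processes before $t$. Then their joint law has density
$$\prod_{k\text{ jumps}}\ell_k(c_k)\,\exp\Big(-\sum_k\int\ell_k\,d\mu\Big).$$
Here $c_k$ is the jump time, and the dominating measure for each process is $\mu$ plus a unit mass at "no jump".

For the next lemma, let $Q_j$ be the law of the pattern in which $j$ is never censored and each $k\ne j$ has censoring intensity
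$$\mathbb 1\{k\in R(t)\}\{1+a_{jk}(t)\}\lambda_k(t). \tag{A1}$$
Let $\mathcal S_j=\{\omega:w_j>0\}$.

**Lemma A2.** For any hazards satisfying (2.1),
$$Q_j(B\cap\mathcal S_j)=E_0\{w_je^{\zeta_j}\mathbb 1(\omega\in B)\},\qquad \zeta_j=\int_0^{T_j}\Big(\lambda_j-\sum_k a_{jk}\lambda_k\Big)d\mu.$$

**Lemma A3.** Fix scores and nonnegative weights with a positive sum. If $J$ is drawn with probabilities proportional to the weights, then (3.4) is uniform on $(0,1)$.

### A1.2 Proofs of the lemmas

*Proof of Lemma A1.* The compensators are predictable in the filtration generated by the processes, so they are also compensators in that filtration. The statement is then Jacod's likelihood formula (Jacod, 1975; Andersen et al., 1993, Section II.7). ∎

*Proof of Lemma A2.* Fix $\omega\in\mathcal S_j$. Let $u_k$ be the time at which $k$ leaves the risk set, so that $u_j=T_j$. By Lemma A1, the density under $P_0$ is
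$$\prod_{k\text{ censored}}\lambda_k(c_k)\,\exp\Big\{-\sum_{k\ne j}\Lambda_k(u_k)-\Lambda_j(T_j)\Big\}.$$
Since $a_{jk}(t)=0$ for $t>T_j$, the density under $Q_j$ is
$$\prod_{k\text{ censored}}\{1+a_{jk}(c_k)\}\lambda_k(c_k)\,\exp\Big\{-\sum_{k\ne j}\Lambda_k(u_k)-\int_0^{T_j}\sum_k a_{jk}\lambda_k\,d\mu\Big\}.$$
The second expression is $w_je^{\zeta_j}$ times the first. Outside $\mathcal S_j$, we have $w_j=0$. ∎

*Proof of Lemma A3.* List the distinct scores in decreasing order. Divide $(0,1)$ into consecutive intervals whose lengths are the normalized total weights of those scores. Formula (3.4) selects each interval with probability equal to its length and is uniform within it. ∎

### A1.3 Proofs of the theorems

*Proof of Theorem 1.* Condition on $J=j$. Use the filtration generated by all original censorings and all additional censorings up to time $t$. Both risk sets are left-continuous, so $a_{jk}$ and $b_{kl}$ are predictable.

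A calibration unit $k\in R(t)$ is censored by its own censoring time at rate $\lambda_k(t)$. When $j$ is balanced and (3.3) has a solution, it receives a transfer at rate
$$\sum_{l\in R^\circ(t)}b_{kl}(t)\lambda_l(t)=\Big\{\sum_l b_{kl}(t)\phi_l\Big\}'\beta(t)=a_{jk}(t)\lambda_k(t).$$
At all other times, the additional rate in the completed procedure is $a_{jk}(t)\lambda_k(t)$ by definition.

The original censoring times are independent and atomless on the relevant intervals, and each transfer affects one unit. Hence no two working units are censored simultaneously. Their intensities are given by (A1), which depends only on the past of the working pattern. By Lemma A1, the pattern has law $Q_j$.

On $\mathcal S_j$, equations (2.2) and (3.1) give $\zeta_j=0$. Lemma A2 and Assumption 1 now yield (4.1). The functions $w_1,\ldots,w_N$ depend on $(\mathcal P,\omega)$ and not on $J$. Summing (4.1) over $j$ and applying Bayes' formula gives (4.2). ∎

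*Proof of Theorem 2.* On $\mathcal S$, let $p^c$ be (3.4) computed from the completed procedure. By (4.2) and Lemma A3,
$$\operatorname{pr}(p^c\le\alpha,\mathcal S)=\alpha\operatorname{pr}(\mathcal S).$$
Let $\mathcal A$ be the event of abstention. Then $\mathcal S^c\subseteq\mathcal A$, with $p=1$ on $\mathcal A$ and $p=p^c$ on $\mathcal A^c$. It follows that $\operatorname{pr}(p\le\alpha)\le\alpha$. Also,
$$\operatorname{pr}(p\le\alpha)\ge\alpha\{1-\operatorname{pr}(\mathcal S^c)\}-\{\operatorname{pr}(\mathcal A)-\operatorname{pr}(\mathcal S^c)\}\ge\alpha-\operatorname{pr}(\mathcal A). \tag{A2}$$
Finally, $T_J\notin\widehat{\mathcal C}$ if and only if $p\le\alpha$. ∎

## A2. Categorical features

In this appendix and the next, $P_0$ and $E_0$ also average over the i.i.d. population. Call a unit a *survivor* if it is at risk at $\tau$. Constants $K_1,K_2,\ldots$ depend only on $h$.

### A2.1 Lemmas

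**Lemma A4.** Suppose that a stratum has $m\ge2$ working survivors in a pattern. Then all its units are balanced while at risk. Their weights sum to the number of working units in the stratum, and none exceeds $N/m$.

**Lemma A5.** Under Assumption 2 and Condition 1, the number $M$ of transfers satisfies $EM\le\log(1/h)$ and $\operatorname{pr}(M>\log n)\le1/(h^2n)$.

### A2.2 Proofs of the lemmas

*Proof of Lemma A4.* The stratum's risk set always has size $Y(t)\ge2$. The solution of (3.1) puts $1/\{Y(t)-1\}$ on each of its other members.

Give every unit initial mass one. Whenever a unit is censored, divide its mass equally among the others at risk in its stratum. All units at risk have equal mass, so each remaining mass is multiplied by $Y(t)/\{Y(t)-1\}$. This produces (3.2) and conserves total mass. The $m$ survivors have equal weights, and these are the largest. ∎

*Proof of Lemma A5.* The transfers have a continuous compensator with terminal value
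$$H\le\int_0^{T_J}\sum_k a_{Jk}\lambda_k\,d\mu\le\Lambda_J(T_J)\le\log(1/h).$$
The last inequality holds because the probability of remaining uncensored until $\tau$ is at least $h$ in each stratum. Thus $EM\le\log(1/h)$.

The exponential supermartingale of a counting process gives $E\exp\{M-(e-1)H\}\le1$. Hence $Ee^M\le h^{-2}$, and Markov's inequality gives the second claim. ∎

### A2.3 Proof of Theorem 3

First, we bound $\pi$. If the test unit's stratum has a reserve survivor, (3.3) is solvable whenever $J$ is balanced. There is no such survivor with probability at most $(1-h)^r$.

By (4.1), $\operatorname{pr}(\mathcal S^c)=1-N^{-1}E_0\sum_jw_j$. By Lemma A4, this is at most the expected fraction, under $P_0$, of working units whose stratum has fewer than two survivors. Counting only the other $n$ units gives
$$\operatorname{pr}(\mathcal S^c)\le\operatorname{pr}\{\operatorname{Bin}(n,h)\le1\}\le(1+nh)(1-h)^{n-1}.$$
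This proves part 1.

Second, we compare $p$ and $\tilde p$. By enlarging $K$, we may assume $nh/4\ge\max(2,\log n)$. Let $\mathcal E$ be the event that:

- every stratum has at least $nh/2$ survivors in the original calibration data;
- the test unit's stratum has a reserve survivor;
- $M\le\log n$.

There are at most $1/h$ strata. Chernoff's bound and Lemma A5 give
$$\operatorname{pr}(\mathcal E^c)\le h^{-1}e^{-nh/8}+(1-h)^r+\frac1{h^2n}. \tag{A3}$$

On $\mathcal E$ there is no abstention. Every stratum's risk set has size at least $nh/4$ in both the original and modified data, and corresponding sizes differ by at most $M+1$. The two data sets have at most $n$ censorings in common and at most $2M$ that are not shared.

A censoring with risk set size $y$ contributes $f(y)=\log\{y/(y-1)\}$ to a log weight. For $y\ge2$, we have $f(y)\le2/y$ and $|f'(y)|\le2/y^2$. Thus every calibration unit that is uncensored in both data sets satisfies
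$$|\log w_k-\log\tilde w_k|\le K_1(M+1)/n.$$

By Lemma A4, applied to each data set, all weights are at most $8/h$, $\sum_kw_k=n+1$ and $\sum_k\tilde w_k=n$. At most $M+1$ units have positive weight in only one data set. Setting $\tilde w_J=0$, we obtain $\sum_k|w_k-\tilde w_k|\le K_2(M+1)$, and therefore
$$|p-\tilde p|\le K_3(M+1)/n\quad\text{on }\mathcal E. \tag{A4}$$
Both $p$-values always lie in $[0,1]$. Part 2 follows from (A3), (A4) and Lemma A5.

Third, $\tilde p$ does not use the reserve, so in studying it we may take $r=n$. By (A3) and (A4), $|p-\tilde p|\le K_4\log n/n$ except with probability $K_5/n$. Apply Theorem 2 and part 1 at the levels $\alpha\pm K_4\log n/n$. If a level lies outside $(0,1)$, the corresponding inequality is trivial. This proves part 3. ∎

## A3. Continuous features

We use two standard facts.

- Empirical averages over a bounded Vapnik–Chervonenkis class, based on $m$ i.i.d. observations, have uniform error $O_{\mathrm{pr}}(m^{-1/2})$ (van der Vaart and Wellner, 1996, Sections 2.5–2.6). We apply this to halfspaces, to halfspaces intersected with $\{W=\tau\}$, and to half-line indicators multiplied by a fixed bounded weight.
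- A locally square-integrable martingale $Z$ starting at zero satisfies Lenglart's inequality, $\operatorname{pr}(\sup_{t\le\tau}|Z(t)|>u)\le v/u^2+\operatorname{pr}\{\langle Z\rangle(\tau)>v\}$, for all $u,v>0$ (Andersen et al., 1993, Section II.5).

### A3.1 Lemmas

**Lemma A6.** Under Condition 2, with probability tending to one, (3.3) is solvable whenever $J$ is balanced.

**Lemma A7.** Under Condition 2 and $P_0$, unit 1 is balanced throughout its time at risk with probability tending to one. Moreover, $a^*=\sup_{t,k}a_{1k}(t)\to0$ in probability.

**Lemma A8.** Under Assumption 2 and Condition 2, $E_0|w_1-w_1^*|\to0$, where $w_j^*=\Delta_je^{\Lambda_j(T_j)}$.

### A3.2 Proofs of the lemmas

*Proof of Lemma A6.* Divide the reserve into $\lceil\kappa\rceil$ blocks of nearly equal size.

Every closed halfspace $H$ containing a donor's covariate has working empirical probability at least $r^{-1/4}$. Uniformly over these halfspaces, the fraction of a block with $X\in H$ and $W=\tau$ is therefore at least $hr^{-1/4}-O_{\mathrm{pr}}(r^{-1/2})$. With probability tending to one, each such halfspace contains a survivor from every block. By separation, each donor's covariate then lies in the convex hull of the survivors' covariates in every block.

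For one block, write $X_k=\sum_l\theta_{kl}X_l$ as such a convex combination, and put
$$b_{kl}=a_{Jk}\theta_{kl}\rho(X_k)/\rho(X_l).$$
These numbers satisfy the equality in (3.3). Their total is at most $\sum_ka_{Jk}\rho(X_k)=\rho(X_J)\le\kappa$. The blocks are disjoint, so averaging their solutions makes each column sum at most one. ∎

*Proof of Lemma A7.* Condition on $X_1=x$. By the Lebesgue density theorem, for almost every $x$ under the law of $X$, each of the $2^d$ open orthants at $x$ has positive probability within every cube centered at $x$.

Choose $\eta>0$ so that, in each orthant, the set of points whose coordinates all differ from those of $x$ by more than $\eta$ has positive probability. Any closed halfspace meeting the cube of radius $\eta$ about $x$ contains one of these $2^d$ sets. Thus all working units in the cube are donors with probability tending to one.

For some $c>0$, with probability tending to one, each orthant of the cube contains at least $cn$ survivors other than unit 1. Form $m\ge cn$ disjoint groups, each containing one survivor from every orthant. No hyperplane can strictly separate $x$ from such a group, so $x$ is a convex combination $\sum_k\theta_kX_k$ of its covariates.

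The coefficients $\theta_k\rho(x)/\rho(X_k)$ solve (3.1) at all times when unit 1 is at risk, and have norm at most $\kappa$. Averaging over the groups gives a solution of norm at most $\kappa/\sqrt m$. The minimum norm solution therefore satisfies $a^*\le\kappa/\sqrt m$. Integrating over $x$ completes the proof. ∎

*Proof of Lemma A8.* Condition 2 implies $\Lambda_1(T_1)\le\log(1/h)$. Define
$$A=\sum_k\int_0^\tau a_{1k}\,dD_k,\qquad \bar A=\sum_k\int_0^\tau a_{1k}\lambda_k\,d\mu.$$
Then $\bar A\le\Lambda_1(T_1)$, with equality if unit 1 is uncensored and always balanced.

The difference $A-\bar A$ is the terminal value of a martingale with predictable variation at most $a^*\bar A$. By Lemma A7 and Lenglart's inequality, it tends to zero in probability. When $w_1>0$, the inequality $0\le u-\log(1+u)\le u^2$ for $u\ge0$ gives
$$0\le A-\log w_1\le a^*A.$$
Both $w_1$ and $w_1^*$ vanish if unit 1 is censored. Hence $w_1-w_1^*\to0$ in probability.

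Now $0\le w_1^*\le1/h$ and $E_0w_1^*=1$, while Lemma A2 gives $E_0w_1\le1$. By bounded convergence,
$$E_0|w_1-w_1^*|=E_0(w_1-w_1^*)+2E_0(w_1^*-w_1)_+\le2E_0(w_1^*-w_1)_+\to0.$$
∎

### A3.3 Proof of Theorem 4

By (4.1), symmetry and Lemma A8, $\operatorname{pr}(\mathcal S)=E_0w_1\to1$. Together with Lemma A6, this gives $\pi\to0$.

Let $\bar w=N^{-1}\sum_kw_k$, and define
$$\Gamma=\sup_I\left|\frac{\sum_kw_k\mathbb 1(V_k\in I)}{\sum_kw_k}-\operatorname{pr}(V'\in I)\right|,$$
where $I$ ranges over open and closed half-lines. Set $\Gamma=1$ if $\bar w=0$.

Under $P_0$, the pairs $(w_k^*,V_k)$ are i.i.d., and
$$E_0\{w_k^*\mathbb 1(V_k\in I)\}=\operatorname{pr}(V'\in I).$$
The uniform law of large numbers and Lemma A8 imply that $\bar w\to1$ in $L^1(P_0)$ and $\Gamma\to0$ in probability.

On $\mathcal S$ we have $|p^c-p^*|\le\Gamma\le1$. Therefore (4.1) gives
$$E|p-p^*|\le\pi+E_0(\bar w\Gamma)\to0.$$
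∎

## A4. Proof of Theorem 5

Fix a distribution with atomless $X$ and a number $\eta\in(0,1)$. Draw $M$ i.i.d. observed triples $(X_i,W_i,\Delta_i)$ from it. Their covariates are almost surely distinct.

Given these triples, define a new distribution. Choose $X$ uniformly from $X_1,\ldots,X_M$. Given $X=X_i$, set $T=W_i+\eta(1-\Delta_i)$ and toss an independent coin with heads probability $\eta$. Set $C=W_i$ if $\Delta_i=0$ and the coin shows tails. Otherwise set $C=T+1$.

Under this distribution, $T$ is a function of $X$ and $\operatorname{pr}(C\ge T\mid X,T)\ge\eta$. Hence $\widehat L$ has coverage at least $1-\alpha$ under it, and also after averaging over the $M$ triples.

Consider the event that the $m+1$ sampled indices are distinct and the $m$ coins for the observed sample show tails. It is independent of the triples and has probability at least $1-(m+1)^2/M-m\eta$. On this event, the observed sample and the test triple are i.i.d. from the original distribution, and the new test outcome is at most $W+\eta$. Therefore, under the original distribution,
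$$\operatorname{pr}(W+\eta\ge\widehat L)\ge1-\alpha-\frac{(m+1)^2}{M}-m\eta.$$
Let $M\to\infty$ and then $\eta\downarrow0$. ∎

## A5. Proof of Theorem 6

Condition on $\mathcal P$ and $J=j$. Equation (3.1) and Assumption 3 give, whenever $j$ is balanced,
$$\Big|\lambda_j-\sum_ka_{jk}\lambda_k\Big|\le\phi_j'\gamma+\sum_ka_{jk}\phi_k'\gamma=2\phi_j'\gamma. \tag{A5}$$
When (3.3) is also solvable,
$$\sum_k\Big|\sum_lb_{kl}\lambda_l-a_{jk}\lambda_k\Big|\le\sum_{k,l}b_{kl}\phi_l'\gamma+\sum_ka_{jk}\phi_k'\gamma=2\phi_j'\gamma. \tag{A6}$$

First, couple the completed procedure with an *ideal pattern* of law $Q_j$. Use the same original censoring times. Until the patterns first differ, thin the transfers to $k$ when their rate exceeds $a_{jk}\lambda_k$, and add independent censorings when it falls short. Afterwards, run the ideal pattern with intensities (A1). By (A6), the indicator of a first discrepancy has compensator at most $2\varepsilon$. The patterns thus differ with probability at most $2\varepsilon$.

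Second, let $J$ be uniform again. By (A5), $|\zeta_j|\le2\varepsilon$ on $\mathcal S_j$. By Lemma A2, given the ideal pattern and the event that $J$ is always balanced in it, the probability of $J=j$ is within a factor $e^{4\varepsilon}$ of $w_j/\sum_kw_k$. By Lemma A3, the conditional probability that the ideal $p$-value is at most $\alpha$ lies between $e^{-4\varepsilon}\alpha$ and $e^{4\varepsilon}\alpha$.

Adding the discrepancy probability gives the upper bound. For the lower bound, repeat (A2) with $e^{-4\varepsilon}\alpha$ in place of $\alpha$ on the right-hand sides. Take $\mathcal A$ to be the event of abstention or discrepancy, which has probability at most $\pi(\mathcal P)+2\varepsilon$.

Finally, suppose that Condition 2 holds and $\varepsilon\to0$. Lemmas A6 and A7 do not use (2.2), and use $\rho$ only through its bounds. In the proof of Lemma A8, (A5) changes the two statements about $\bar A$ by at most $2\varepsilon$, and Lemma A2 gives $E_0w_1\le e^{2\varepsilon}$. The conclusion of Lemma A8 therefore still holds.

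In the ideal pattern, $J$ is always balanced with probability at least $e^{-2\varepsilon}E_0w_1\to1$. The coupling and Lemma A6 then give $\pi\to0$. With $\bar w$ and $\Gamma$ as in Appendix A3.3,
$$E|p-p^*|\le\pi+2\varepsilon+e^{2\varepsilon}E_0(\bar w\Gamma)\to0.$$
∎
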